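# Prime models over independent trees of arbitrary height

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Baldwin and Shelah's *The primal framework I* asserts that, in an adequate class, locally free trees of models of height at most $\omega$ have compatibility prime models. We show that this needs a smoothness hypothesis, and we determine exactly how far the corrected theorem extends. A tree $T$, of any height, supports prime models in every smooth adequate class if and only if $T$ is a disjoint union of open chains. For every other tree, even compatibility prime models can fail to exist, in a class whose models are classified by cardinal invariants. If chains of models have colimits, prime models exist over all trees. All results are in ZFC.

## 1. Introduction

### Previous results

Baldwin and Shelah [BS1] introduced *adequate classes*. These have free amalgamation, prime models over independent pairs, and distinguished limits of chains. They need not be closed under unions, and they have no notion of generated submodel. The main theorem [BS1, §III.2] states that a locally free loose tree of models, indexed by a subtree of $\lambda^{<\omega}$, has a compatibility prime model.

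The authors name arbitrary trees as the goal. For tall trees they anticipate a dichotomy between the existence of prime models and the existence of many models [BS1, §II.1]. The sequels [BS2, BS3] concern smoothness and homogeneous-universal models. I know of no extension of the tree theorem beyond height $\omega$ from these axioms.

Results in neighbouring settings use more structure. For sufficiently saturated models of a stable first-order theory, prime models exist over all sets [Sh1]. Vasey [Va, §5] treats continuous independent trees of arbitrary height in Shelah's framework [Sh2], which has generated submodels and unions of chains. Grossberg and Lessmann [GL] take primary models over independent trees of height $\omega$ as an axiom.

### New results

A *tree* is a partial order with a least element $0$ and binary meets, in which the predecessors of each node are well ordered. A *limit node* is a nonzero node with no immediate predecessor. A subset is *open* if, whenever it contains a limit node $t$, it contains some interval $(s,t]$ with $s<t$. Call $T$ **decomposable** if it is a disjoint union of open chains.

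A *$T$-diagram* in $N$ is a family $(M_t)_{t\in T}$ of submodels of $N$ with $M_s\le M_t$ for $s\le t$. It is *locally free* if its restriction to every finite meet-closed set is free (§3). No continuity is required. For height at most $\omega$, this is the notion of [BS1].

Following [BS2], a class is *smooth* if any two embeddings of a chain of models are compatible.

**Theorem A.** For a tree $T$ of any height, the following are equivalent.

1. $T$ is decomposable.
2. In every smooth adequate class, every $T$-diagram that is locally free in a model $N$ has a prime model $P\le N$.
3. In every smooth adequate class, every locally free $T$-diagram has a compatibility prime model.

If $T$ is not decomposable, (3) fails for a continuous diagram in a class with at most $(|\alpha|+\aleph_0)^{|T|}$ models of cardinality $\aleph_\alpha$, for every $\alpha$. In this class, prime models over independent pairs and over chains are unique and minimal.

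**Theorem B.** Suppose that chains have colimits in the category of models and embeddings of an adequate class. Then, for **every** tree $T$, every $T$-diagram that is locally free in $N$ has a prime model $P\le N$. In particular, this holds in every adequate abstract elementary class.

**Theorem C.** There is an adequate class with a locally free diagram, consisting of a root and countably many leaves, that has no compatibility prime model.

Thus smoothness cannot be omitted, either from Theorem A or from the theorem of [BS1] as stated in the arXiv version. The proof there uses smoothness implicitly when it places canonically prime models inside a given model and extends embeddings to them. Theorem 3.3 below is the corrected statement.

The last part of Theorem A shows that, under the axioms of [BS1], failure of prime models over tall trees does not force many models.

The following trees are decomposable:

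- Trees of height at most $\omega$. Use singletons.
- Countable unions of maximal chains $b_n$, including all countable trees. Use the sets $b_n\setminus\bigcup_{m<n}b_m$.
- For any ordinal $\theta>0$, the tree of sequences in $\lambda^{<\theta}$ with finitely many nonzero entries. Group sequences having the same nonzero entries.

The tree $2^{\le\omega}$ is not decomposable, since each top node would share its piece with a different finite sequence. Aronszajn trees are not decomposable, by Fodor's lemma. Decomposability also occurs in Nyikos's work on monotonically normal trees [Ny].

## 2. The framework

A class $K$ of structures, called *models*, carries isomorphism-invariant relations $\le$, $\mathrm{NF}$ and $\mathrm{cpr}$. An *embedding* is an isomorphism onto a $\le$-submodel. An embedding of a diagram is a family of embeddings into one model that commutes with the inclusions. Two embeddings of a diagram are *compatible* if they become equal after their targets are embedded in a common model.

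Chains of models are increasing and well ordered. A *vee* is a diagram $C\le A,B$. Its embedding $f$ into $N$ is *free* if $\mathrm{NF}(fC,fA,fB,N)$.

An embedding is *admissible* if it is any embedding of a chain, a free embedding of a vee, or a locally free embedding of a tree. A model $P$ with an admissible embedding $f$ is *prime* if every admissible embedding has the form $g\circ f$ for an embedding $g$ of $P$. It is *compatibility prime* if this holds for the admissible embeddings compatible with $f$.

Inside an ambient model $N$, write $A\downarrow_C B$ for $\mathrm{NF}(C,A,B,N)$. Write
$$P\in A*_C B$$
to mean that $A\downarrow_C B$ and that $P\le N$ is prime over this vee.

The class is **adequate** if it satisfies the following axioms of [BS1].

- **(A)** The relation $\le$ is a partial order refining substructure. If $A\subseteq B$ and $A,B\le N$, then $A\le B$. For some $\mu$, every subset of size at most $\mu$ of a model lies in a $\le$-submodel of size at most $\mu$.
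- **(C)** $\mathrm{NF}(C,A,B,N)$ implies $C\le A,B\le N$ and $A\cap B=C$. It is symmetric in $A,B$. It is preserved by shrinking $B$ to a model above $C$, by enlarging $N$, and by shrinking $N$ to a model containing $A\cup B$. Every vee has a free embedding, and any two are compatible.
- **(D1)** Every free vee has a prime model.
- **(D2)** If $A\downarrow_C B'$, $C\le B\le B'$ and $P\in A*_C B$, then $P\downarrow_B B'$.
- **(Ch)** The relation $\mathrm{cpr}$ designates *canonically prime* models over chains. A chain is *$K$-continuous* if each limit term is canonically prime over its predecessors. Exactly the $K$-continuous chains have canonically prime models, and these are compatibility prime.
- **(L1)** If $(M_i)_{i\le\delta}$ is $K$-continuous, $\delta$ is a limit, and $X\downarrow_{M_0}M_i$ for all $i<\delta$, then $X\downarrow_{M_0}M_\delta$.

By (C), amalgamation holds, so compatibility is transitive. Also $C\downarrow_C B$ whenever $C\le B$. By (D1), a prime model over a free vee can be found inside any submodel containing the vee.

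The first lemma is from [BS1, §II.2]. We include a short proof.

**Lemma 2.1.** Suppose $A\downarrow_C B$, $A,B\le A'$ and $A'\downarrow_B B'$. Then $A\downarrow_C B'$. If moreover $A'\in A*_C B$ and $Q\in A'*_B B'$, then $Q\in A*_C B'$.

*Proof.* Choose $P\in A*_C B$ inside $A'$, taking $P=A'$ for the second assertion. Let $Q\in P*_B B'$.

Let $f$ be any free embedding of the vee $C\le A,B'$. Its restriction to $C\le A,B$ extends to $P$. By (D2), the image of $P$ is independent from $fB'$ over $fB$, so $f$ extends to $Q$. Pulling back along this extension gives $A\downarrow_C B'$. Since $f$ was arbitrary, $Q$ is prime over this vee. ∎

**From now until the end of §4, $K$ is smooth and adequate.** In particular, canonically prime models are prime.

**Lemma 2.2.** Let $(M_i)_{i<\delta}$ be a chain of limit length in $N$. It has a prime model $P\le N$. For every such $P$, if $X\downarrow_{M_0}M_i$ for all $i$, then $X\downarrow_{M_0}P$.

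*Proof.* Put $M'_i=M_i$ for nonlimit $i$. For limit $i\le\delta$, recursively choose $M'_i$ canonically prime over $(M'_j)_{j<i}$. By smoothness it can be taken inside $M_i$, or inside $N$ when $i=\delta$. The two chains are mutually cofinal below $\delta$, so $M'_\delta$ is prime over the original chain.

Any prime $P$ embeds in $M'_\delta$ over the chain. Amalgamating $M'_\delta$ and $N$ over $P$ gives an extension of $N$ containing a copy $L\ge P$ of $M'_\delta$ over the chain. By (L1), $X\downarrow_{M_0}L$. Hence $X\downarrow_{M_0}P$. ∎

## 3. Loose trees

This section reworks the arguments of [BS1, Chapter III] in the form we need.

A *loose tree* $\mathcal T$ in $N$ is a connected acyclic graph with a model $M_v\le N$ at each vertex and a model $M_e\le M_u,M_v$ at each edge $e=uv$. Its embeddings are families of embeddings of the $M_v$ that agree on the edge models. In [BS1], $M_e=M_u\cap M_v$.

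Freeness of finite loose trees is defined recursively. A one-vertex tree in $N$ is *free in $N$*. A *splitting at $e$* is a pair $P_1\downarrow_{M_e}P_2$ in $N$ such that the two components of $\mathcal T-e$ are free in $P_1$ and $P_2$, respectively. A tree with an edge is free in $N$ if it has a splitting at some edge.

Write $\mathcal T/e[P]$ for the result of contracting $e$ and placing $P$ at the resulting vertex. All other vertices and edges keep their models.

**Lemma 3.1.** Let $\mathcal T$ be a finite loose tree in $N$.

(a) If $\mathcal T$ is free, it has a splitting at every edge.

(b) If $e=uv$ and $M_e=M_u$, then $\mathcal T$ is free if and only if $\mathcal T/e[M_v]$ is free.

(c) If $\mathcal T$ is free and $e=uv$, then $\mathcal T/e[P]$ is free for every $P\in M_u*_{M_e}M_v$.

(d) If $\mathcal T$ is free in $N$ and lies in $N'\le N$, then it is free in $N'$.

*Proof.* (a) Induct on the number of edges. Let $P_1,P_2$ split the tree at $e$, and let $f$ be an edge of the first component. That component has a splitting $Q_1\downarrow_{M_f}Q_2$ in $P_1$, where $Q_1$ is on the side meeting $e$.

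Choose $Q\in Q_1*_{M_e}P_2$. By (D2), $Q\downarrow_{Q_1}P_1$, so Lemma 2.1 gives $Q_2\downarrow_{M_f}Q$. The component of $\mathcal T-f$ containing $e$ is free in $Q$, by the splitting $Q_1,P_2$. Thus $Q,Q_2$ split $\mathcal T$ at $f$.

(b) If $e$ is the only edge, both trees are free. Otherwise fix another edge. By induction the two trees have the same splittings at that edge. Apply (a).

(c) Take a splitting $X\downarrow_{M_e}Y$ with $M_u\le X$ and $M_v\le Y$. By (D2), $P\downarrow_{M_u}X$. Choose $X'\in P*_{M_u}X$. Lemma 2.1 gives $X'\in M_v*_{M_e}X$, and (D2) then gives $X'\downarrow_{M_v}Y$.

Consequently, subdividing $e$ by a vertex carrying $P$, with new edge models $M_u$ and $M_v$, gives a free tree. Apply (b) to both new edges.

(d) Enumerate the vertices $v_0,\dots,v_n$ so that initial segments are connected. Let $e_i$ join $v_i$ to an earlier vertex. Put $N_0=M_{v_0}$. Using (c), contract $e_1,\dots,e_n$ in turn, choosing
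$$N_i\in N_{i-1}*_{M_{e_i}}M_{v_i}$$
inside $N'$. The required independence holds by (a). Inductively, the subtree on $v_0,\dots,v_i$ is free in $N_i$. ∎

By (a), connected subtrees of a free tree are free. The proof of (d) shows that freeness is equivalent to the existence of a witnessing sequence as in [BS1].

A loose tree is *locally free* if all its finite connected subtrees are free. By (d), this passes to any submodel containing the tree.

**Lemma 3.2.** Fix a vertex $v$ of a finite loose tree. Let $\mathcal T(A)$ be the tree with $A$ placed at $v$ and all other data unchanged. Suppose $(A_i)_{i<\delta}$ is a chain of limit length, each $\mathcal T(A_i)$ is free in $N$, and $P\le N$ is prime over the chain. Then $\mathcal T(P)$ is free.

*Proof.* For $A\ge A_0$, form $\mathcal T^+(A)$ from $\mathcal T(A_0)$ by attaching at $v$ a leaf carrying $A$, with edge model $A_0$. By Lemma 3.1(b), $\mathcal T^+(A)$ is free exactly when $\mathcal T(A)$ is.

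Contract all edges of $\mathcal T(A_0)$ using Lemma 3.1(c), ending with a model $X$. The same contractions in $\mathcal T^+(A_i)$ show that $X\downarrow_{A_0}A_i$. By Lemma 2.2, $X\downarrow_{A_0}P$. Since $\mathcal T(A_0)$ is free in $X$, this is a splitting of $\mathcal T^+(P)$. ∎

**Theorem 3.3.** Every loose tree that is locally free in $N$ has a prime model inside $N$.

*Proof.* Enumerate its vertices as $(v_i)_{i<\gamma}$ with connected initial segments. For $i>0$, let $e_i$ join $v_i$ to an earlier vertex. Construct a chain $(N_\alpha)_{1\le\alpha\le\gamma}$ in $N$ by choosing
$$N_1=M_{v_0},\qquad N_{\alpha+1}\in N_\alpha*_{M_{e_\alpha}}M_{v_\alpha},$$
and taking prime models at limits.

We claim that, whatever choices are made, contracting $\{v_i:i<\alpha\}$ to one vertex carrying $N_\alpha$ gives a locally free tree. This also ensures that the next choice is possible. The successor step is Lemma 3.1(c). At a limit, a finite subtree has only finitely many edges at the contracted vertex. It therefore occurs at all sufficiently late earlier stages, with only the model at that vertex changed. Lemma 3.2 applies.

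Now let $f$ be a locally free embedding of the tree into $N'$. We construct increasing embeddings $g_\alpha:N_\alpha\to N'$ agreeing with $f$ on $M_{v_i}$ for $i<\alpha$. The images already constructed are legitimate choices in the same construction for the image tree. The claim therefore gives
$$g_\alpha N_\alpha\downarrow_{fM_{e_\alpha}}fM_{v_\alpha},$$
and primeness supplies $g_{\alpha+1}$. At limits use primeness over the chain. Hence $N_\gamma$ is prime. ∎

Finally, let $(M_t)$ be a $T$-diagram, and let $X\subseteq T$ be finite, nonempty and closed under meets. Regard its restriction to $X$ as a loose tree: join each nonminimal $x$ to its greatest predecessor $x^-$ in $X$, with edge model $M_{x^-}$. The diagram is **locally free** if all these restrictions are free.

For height at most $\omega$, it suffices to consider downward closed $X$, as in [BS1]. Indeed, the downward closure of $X$ is finite. Each added node has exactly one child in that closure, so it can be removed by Lemma 3.1(b).

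## 4. Prime models over tall trees

### 4.1. Theorem A, (1) implies (2)

The plan of reducing tall trees to loose trees is suggested in [BS1].

Partition $T$ into open chains. Passing to convex components, assume that the pieces are convex. If a piece $C$ does not contain $0$, openness implies that $\min C$ has an immediate predecessor $a_C$. Join $C$ to the piece containing $a_C$.

Following these edges strictly decreases the heights of the minima, so it reaches the root piece in finitely many steps. The resulting graph is therefore connected and acyclic.

Given a locally free diagram in $N$, choose $M_C\le N$ prime over $(M_t)_{t\in C}$. If $C$ has a maximum, use its model. Give the edge from $C$ to its parent the model $M_{a_C}$.

**Claim.** This loose tree is locally free, for every choice of the $M_C$.

Consider a finite connected set of pieces containing the root piece. Collect their minima and their attaching points $a_C$. In each piece $C$, add any node $t_C$ greater than or equal to the collected points of that piece.

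The resulting finite set is closed under meets, since the meet of two incomparable members is one of the attaching points. The diagram on this set is free. Contracting the edges within each piece by Lemma 3.1(b) shows that the tree of pieces is free when $C$ carries $M_{t_C}$. This holds for all sufficiently high choices of the $t_C$. Applying Lemma 3.2 at one vertex at a time replaces each $M_{t_C}$ by $M_C$, and proves the claim.

By Theorem 3.3 the loose tree has a prime model $P\le N$. Any locally free embedding of the $T$-diagram extends separately to each $M_C$. These extensions agree on edge models. By the claim applied in the target, they form a locally free embedding of the loose tree. They therefore extend to $P$. ∎

The implication (2)⇒(3) is immediate. The remaining implication is proved in §5.

### 4.2. Theorem B

Assume that chains have colimits. Then $K$ is smooth. Every chain in $N$ has a least upper bound among the submodels of $N$, namely the image of its colimit. We call it the *join* and write $\bigvee$. It is prime over the chain, and its embeddings are determined by their restrictions to the chain. In this subsection, continuity refers to joins.

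The difficulty is that the bases of independence now vary along chains, while prime models over vees cannot be chosen functorially. The next two lemmas handle this.

**Lemma 4.1.** Let $(A_i)_{i\le\delta}$ and $(A'_i)_{i\le\delta}$ be continuous chains with $A_i\le A'_i$. If $A'_{i+1}\in A'_i*_{A_i}A_{i+1}$ for all $i<\delta$, then $A'_\delta\in A'_0*_{A_0}A_\delta$.

*Proof.* Induct on $\delta$. The zero case is trivial, and the successor case is Lemma 2.1. At a limit, Lemma 2.2 gives $A'_0\downarrow_{A_0}A_\delta$.

Let $f$ be a free embedding of this vee. We build increasing embeddings $g_i$ of $A'_i$ agreeing with $f$ on $A'_0$ and on $A_i$. For $i<\delta$, the induction hypothesis and (D2) give
$$g_iA'_i\downarrow_{fA_i}fA_\delta.$$
Thus $g_i$ and $f|A_{i+1}$ extend to $A'_{i+1}$. At a limit $i\le\delta$, extend to the colimit. This extension agrees with $f$ on $A_i$ because it agrees on every earlier $A_j$. ∎

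**Lemma 4.2.** Let $\delta$ be a limit ordinal, $(B_i)_{i\le\delta}$ a continuous chain, and $(A_i)_{i<\delta}$ a chain with $B_\delta\downarrow_{B_i}A_i$ for all $i<\delta$. There is a chain $(A'_i)_{i<\delta}$ such that
$$A'_i\in B_\delta*_{B_i}A_i,\qquad \bigvee_i A'_i=\bigvee_i A_i.$$

*Proof.* Work inside $A_\delta=\bigvee_i A_i$, which contains $B_\delta$. We construct rows of models $R^j_i\le A_i$, for $j<\delta$ and $j\le i\le\delta$, starting with $R^0_i=B_i$. Row $j+1$ has the additional first entry $R^{j+1}_j=A_j$. The array will be increasing and continuous in both indices, and will satisfy
$$R^{j+1}_\delta\in R^j_\delta*_{R^j_i}R^{j+1}_i\qquad(j\le i<\delta).\tag{4.1}$$

Suppose rows through $j$ have been built. For $j\le i<\delta$, Lemma 4.1 applied to columns $i$ and $\delta$ gives $R^j_\delta\in B_\delta*_{B_i}R^j_i$. By (D2),
$$R^j_\delta\downarrow_{R^j_i}A_i.$$
Starting with $R^{j+1}_j=A_j$, we can therefore choose
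$$R^{j+1}_{i+1}\in R^{j+1}_i*_{R^j_i}R^j_{i+1}$$
inside $A_{i+1}$, and take joins at limit $i$. Lemma 4.1 applied to these two rows gives (4.1).

At limit $j$, take joins in each column. The new row is continuous because joins commute.

Put $A'_j=R^{j+1}_\delta$. Lemma 4.1 applied to columns $j$ and $\delta$, through row $j+1$, gives $A'_j\in B_\delta*_{B_j}A_j$. Since $A_j\le A'_j\le A_\delta$, the joins agree. ∎

*Proof of Theorem B.* Enumerate $T$ as $(t_\alpha)_{\alpha<\gamma}$, extending the tree order. For $1\le\alpha\le\gamma$, put
$$I_\alpha=\{t_\beta:\beta<\alpha\},\qquad B_\alpha(t)=\bigvee\{M_s:s\le t,\ s\in I_\alpha\}.$$
For fixed $t$, the models $B_\alpha(t)$ form a continuous chain in $M_t$. Construct
$$N_1=M_0,\qquad N_{\alpha+1}\in N_\alpha*_{B_\alpha(t_\alpha)}M_{t_\alpha},$$
with joins at limits.

Call a finite set $X\subseteq T\setminus I_\alpha$ *$\alpha$-closed* if $x\wedge y\in X\cup I_\alpha$ for all $x,y\in X$. Define a loose tree $\mathcal T_\alpha(X)$ with a centre carrying $N_\alpha$ and vertices $x\in X$ carrying $M_x$. Join each minimal $x$ to the centre with edge model $B_\alpha(x)$. Join every other $x$ to its greatest predecessor $x^-$ in $X$ with edge model $M_{x^-}$.

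**Claim.** Whatever choices are made, $\mathcal T_\alpha(X)$ is free for every $\alpha$-closed $X$.

The case $X=\{t_\alpha\}$ ensures that the construction can continue. For $\alpha=1$, the claim is local freeness.

If $X$ is $(\alpha+1)$-closed, then $X\cup\{t_\alpha\}$ is $\alpha$-closed. Contracting the edge from the centre to $t_\alpha$ gives $\mathcal T_{\alpha+1}(X)$. Here we use that $B_{\alpha+1}(x)$ equals $M_{t_\alpha}$ when $x>t_\alpha$, and equals $B_\alpha(x)$ otherwise. Lemma 3.1(c) proves the successor step.

Let $\delta$ be a limit, and let $X$ be $\delta$-closed. Then $X$ is $\alpha$-closed for all $\alpha$ in a tail of $\delta$. On that tail, the trees $\mathcal T_\alpha(X)$ differ only at the centre and its incident edges.

Fix a minimal $x\in X$. Subdivide its edge to the centre by a vertex carrying $B_\delta(x)$. Use edge model $B_\alpha(x)$ towards the centre and $B_\delta(x)$ towards $x$. These trees are free by Lemma 3.1(b). In particular,
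$$B_\delta(x)\downarrow_{B_\alpha(x)}N_\alpha.$$
Lemma 4.2 gives a chain of models $N'_\alpha\in B_\delta(x)*_{B_\alpha(x)}N_\alpha$ with join $N_\delta$. Contract the new vertex into the centre using $N'_\alpha$. The resulting trees are free, and the edge to $x$ now has the constant model $B_\delta(x)$.

Repeat this for the finitely many minimal elements of $X$. Then only the model at the centre varies, and its join is still $N_\delta$. Lemma 3.2 proves the claim at $\delta$.

Given a locally free embedding $f$ of the diagram, extend it along the $N_\alpha$ as in Theorem 3.3. At a successor step, the embedding of $N_\alpha$ agrees with $f|M_{t_\alpha}$ on each $M_s$ with $s<t_\alpha$. It therefore agrees on their join $B_\alpha(t_\alpha)$. The claim in the target supplies the independence needed to extend to $N_{\alpha+1}$. Thus $N_\gamma$ is prime. ∎

## 5. A counterexample for every nondecomposable tree

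Fix a nondecomposable tree $T$. It is infinite; put $\kappa=|T|$. Adjoining a greatest element $\infty$ gives a complete lattice $T^\infty$.

We first construct a cocycle problem that is solvable on chains but not on $T$. We then build a class whose embeddings carry these cocycles.

### 5.1. Modules and cocycles

A *module* is an $\mathbb F_2$-vector space $F$ with linear operators $p_t$, for $t\in T$, satisfying $p_sp_t=p_{s\wedge t}$. Put $p_\infty=\mathrm{id}$.

For downward closed $C\subseteq T$, let $\langle C\rangle$ be the module with basis $(e_t)_{t\in C}$ and operators $p_se_t=e_{s\wedge t}$. A *path* is a nonempty downward closed chain.

Let $I$ be a poset with a monotone map $\tau:I\to T^\infty$. A *cocycle* on $I$ is a family $c_{ij}\in p_{\tau i}F$, for $i\le j$, such that
$$c_{ik}=c_{ij}+p_{\tau i}c_{jk}\qquad(i\le j\le k).$$
In particular, $c_{ii}=0$. A *solution* is a family $x_i\in p_{\tau i}F$ such that
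$$c_{ij}=x_i+p_{\tau i}x_j\qquad(i\le j).$$
Every family $x_i\in p_{\tau i}F$ defines a cocycle by this formula. For subsets of $T$, the map $\tau$ is inclusion.

**Lemma 5.1.** There are modules $F_Z$, for all sets $Z$, with the following properties.

(a) Injections of sets induce injective module homomorphisms, functorially, and inclusions induce inclusions. Moreover, $F_Z\cap F_{Z'}=F_{Z\cap Z'}$ and $|F_Z|\le(|Z|+2)^\kappa$. Each element of $F_Z$ lies in $F_{Z_0}$ for some $Z_0\subseteq Z$ of size at most $\kappa$.

(b) Every cocycle in $F_Z$ on a path is solvable. If $Z\ne\varnothing$, every cocycle in $F_Z$ on $T$ is solvable.

(c) Some cocycle $c^*$ on $T$ with values in $F_\varnothing$ has no solution in $F_\varnothing$.

The construction adapts the method of Eklof and Trlifaj [ET] for making Ext vanish, together with Salce's pushout argument [Sa].

*Proof.* Given a cocycle $c$ in $F$ on a downward closed set $C$, we can adjoin a solution freely. Add new basis vectors $(b_t)_{t\in C}$ and define
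$$p_sb_t=b_{s\wedge t}+c_{s\wedge t,t}.\tag{5.1}$$
The cocycle identity gives $p_rp_sb_t=p_{r\wedge s}b_t$. The $b_t$ solve $c$, and the quotient by $F$ is $\langle C\rangle$.

Let $L^0=\bigoplus_{t\in T}\langle[0,t]\rangle$, and let $a_t$ be the top basis vector in summand $t$. Let $\sigma:L^0\to\langle T\rangle$ be the sum of the inclusions. Put
$$F^0=\ker\sigma,\qquad c^*_{st}=a_s+p_sa_t\in F^0.$$

Build $F_Z$ from $F^0$ in $\kappa^+$ stages, taking unions at limits. At each successor stage, freely adjoin:

- a solution for each cocycle on a path with values in the current module;
- for each $z\in Z$, a solution for each cocycle on $T$ with values in the current module.

Name each new basis vector by its stage, its cocycle, its node, and, in the second case, $z$. A cocycle has at most $\kappa$ entries, so they all appear before some stage below $\kappa^+$. This proves (b).

Define supports recursively. Elements of $F^0$ have empty support. The support of a new basis vector consists of its $z$, if any, together with the supports of its cocycle's entries. The support of any vector is the union of the supports of the new basis vectors occurring in it. Supports have size at most $\kappa$.

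For $Z\subseteq Z'$, induction on the stages shows that $F_Z$ consists exactly of the vectors of $F_{Z'}$ supported in $Z$. Injections act by renaming. The cardinal bound also follows by induction, using $\kappa^+\le2^\kappa$. This proves (a).

For (c), let $L$ be obtained from $L^0$ by adding all the new basis vectors of $F_\varnothing$, with the same formulas (5.1). Then $F_\varnothing\subseteq L$. Extend $\sigma$ by zero on the new basis vectors, so that $\sigma F_\varnothing=0$.

List the summands of $L^0$, followed by the adjoined solutions in order of stage. This writes $L$ as the union of a continuous chain of submodules $L_\alpha$, with $L_0=0$ and
$$L_{\alpha+1}/L_\alpha\cong\langle C_\alpha\rangle.$$
Each $C_\alpha$ is a path, because $Z=\varnothing$.

Suppose $(x_t)$ solves $c^*$ in $F_\varnothing$. Put $y_t=a_t+x_t$. Then $p_sy_t=y_s$ for $s\le t$, and $\sigma y_t=e_t$. For $s<t$, the vector $y_s+y_t$ is therefore nonzero. Let $r(s,t)$ be the ordinal $\alpha$ such that it belongs to $L_{\alpha+1}\setminus L_\alpha$.

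For $s\le s'<t'\le t$, we have
$$y_{s'}+y_{t'}=(p_{s'}+p_{t'})(y_s+y_t).\tag{5.2}$$
Hence $r(s',t')\le r(s,t)$. For $t>0$, put $\rho(t)=\min_{s<t}r(s,t)$. This is the eventual value of $r(s,t)$ as $s$ increases below $t$.

Fix $t>0$, and choose $s<t$ with $r(s,t)=\rho(t)=\alpha$. Let $w\in\langle C_\alpha\rangle$ be the image of $y_s+y_t$. Since $p_tw=w$, it is a finite sum of basis vectors $e_u$ with $u\le t$. Choose $s_1\in[s,t)$ greater than or equal to all the $u<t$ that occur.

Whenever $s_1\le s'<t'\le t$, the operator $p_{s'}+p_{t'}$ kills those $e_u$. Taking $t'=t$ in (5.2), minimality of $\alpha$ shows that $e_t$ must occur in $w$. In particular, $t\in C_\alpha$.

For all such $s',t'$, the image of $y_{s'}+y_{t'}$ is then $e_{s'}+e_{t'}\ne0$. Thus $r(s',t')=\alpha$, and $\rho$ is constant on $(s_1,t]$.

Each fibre of $\rho$ is consequently open and contained in a path. These fibres, together with $\{0\}$, decompose $T$. This is a contradiction. ∎

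**Lemma 5.2.** Every cocycle in $F_Z$ on a directed poset is solvable.

*Proof.* For any indices $i,j$, choose $k\ge i,j$ and put
$$d_{ij}=p_{\tau i}p_{\tau j}(c_{ik}+c_{jk}).$$
The cocycle identity and directedness show that this is independent of $k$. We have $d_{ij}=d_{ji}$, and $d_{ij}=c_{ij}$ for $i\le j$. Also,
$$p_s(d_{ij}+d_{jk}+d_{ik})=0\qquad(s\le\tau i,\tau j,\tau k).\tag{5.3}$$

If $\tau$ attains a maximum at $m$, then $x_i=d_{im}$ is a solution.

Otherwise the range of $\tau$ is a directed subset of $T$, hence a chain. Let $C$ be its downward closure. For $t\in C$, choose $m(t)$ with $\tau m(t)\ge t$. By (5.3), $c'_{st}=p_sd_{m(s),m(t)}$ is a cocycle on the path $C$. Let $x'$ solve it, and put
$$x_i=x'_{\tau i}+d_{i,m(\tau i)}.$$
For $i\le j$, writing $s=\tau i$ and $t=\tau j$, we obtain
$$x_i+p_sx_j=p_s\bigl(d_{m(s),m(t)}+d_{i,m(s)}+d_{j,m(t)}\bigr)=c_{ij}.\qquad\blacksquare$$

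A *labelled set* is a set $U$ with a map $\ell:U\to T$. Let $[U]$ be the poset of its subsets of size at most $\kappa$, with
$$\tau A=\sup\ell(A)\in T^\infty.$$
This poset is directed. The map $\tau$ attains a maximum on it, since at most $\kappa$ labels occur.

**Lemma 5.3.** Let $\mathcal U$ be a pair, or a nonempty chain, of subsets of a labelled set $U$. Cocycles in $F_Z$ on the posets $[V]$, for $V\in\mathcal U$, that agree on overlaps have a common extension to $[U]$.

*Proof.* It suffices to find a common solution on $\bigcup_{V\in\mathcal U}[V]$. Extending that solution by zero then defines the required cocycle. For a chain, this union is directed, so Lemma 5.2 applies.

For a pair $V_1,V_2$, take solutions $x^1,x^2$. On $[V_1\cap V_2]$, put $z_A=x^1_A+x^2_A$. Then $z_A=p_{\tau A}z_B$ whenever $A\subseteq B$. Choose $A_0\in[V_1\cap V_2]$ maximizing $\tau$. We have
$$z_A=p_{\tau A}z_{A\cup A_0}=p_{\tau A}z_{A_0}.$$
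Adding $p_{\tau A}z_{A_0}$ to $x^2_A$, for all $A\in[V_2]$, gives a solution that agrees with $x^1$ on the overlap. ∎

### 5.2. The class

For a labelled set $U$, put $F(U)=F_{\ell^{-1}(0)}$. Define a category whose objects are the labelled sets. A morphism $U\to V$ is a pair $(j,g)$, where $j$ is a label-preserving injection and $g$ is a cocycle on $[U]$ with values in $F(V)$. Composition is
$$(j',g')\circ(j,g)=(j'j,\ j'_*g+j^*g').$$
Here $j'_*$ acts on coefficients by Lemma 5.1(a), and $(j^*g')_{AB}=g'_{jA,jB}$. These two operations are functorial and commute, so composition is associative. An inclusion with zero cocycle is called *standard*.

We need four facts.

- **(M1)** Every morphism is a monomorphism. The morphism $(j,g)$ is invertible exactly when $j$ is bijective.
- **(M2)** A morphism $(j,g):X\to V$ factors through a standard inclusion $U\subseteq V$ exactly when $jX\subseteq U$ and $g$ takes values in $F(U)$.
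- **(M3)** Suppose $U$ is the union of a pair or chain of subsets. Morphisms from these subsets to $V$ that agree on overlaps extend to $U$, provided the union of their underlying maps is injective.
- **(M4)** For every $(j,g):U\to V$, there is an automorphism $\theta$ of $V$ with $\theta\circ(j,g)=(j,0)$.

The first two follow from the composition formula and injectivity on coefficients. The third is Lemma 5.3. For the fourth, transport $g$ to $[jU]$, extend it to a cocycle $\tilde g$ on $[V]$, and use $\theta=(\mathrm{id},\tilde g)$.

We turn this category into a class of structures by the usual hom-set representation. Put $\lambda=2^\kappa$. Let $\mathcal S$ be the set of objects whose underlying set is contained in $\lambda$, and define
$$\widehat U=\bigsqcup_{X\in\mathcal S}\operatorname{Hom}(X,U).$$
The language has a predicate for each summand. For each morphism between members of $\mathcal S$, it has a unary function acting by precomposition on the appropriate summand and as the identity elsewhere.

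By (M1), morphisms $U\to V$ induce embeddings $\widehat U\to\widehat V$. Conversely, every such embedding comes from a unique morphism. To see this, evaluate it on the standard inclusions $U'\subseteq U$ with $|U'|\le\lambda$, identifying each $U'$ with a member of $\mathcal S$. This gives compatible morphisms $U'\to V$. Their injections and cocycles have unions, which form a unique morphism $U\to V$.

Every morphism $X\to U$ with $X\in\mathcal S$ factors through one of these inclusions, by (M2), Lemma 5.1(a), and $\lambda^\kappa=\lambda$. Hence the resulting morphism induces the given embedding.

Let $K_T$ be the class of structures isomorphic to some $\widehat U$, ordered by substructure. Inside an ambient model, each submodel $M$ has an underlying labelled subset $U(M)$. For $C\le A,B\le N$, define
$$\mathrm{NF}(C,A,B,N)\iff U(A)\cap U(B)=U(C).$$
By recursion on length, declare the prime models over $K_T$-continuous chains to be canonically prime.

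**Proposition 5.4.** The class $K_T$ is smooth and adequate. Prime models over free vees and over chains exist and are unique and minimal. There are at most $(|\alpha|+\aleph_0)^\kappa$ isomorphism types of cardinality $\aleph_\alpha$.

*Proof.* The order axioms in (A) are immediate. Let $\mu=\mu^\lambda$ be infinite. If $|U|\le\mu$, then $|F(U)|\le\mu$, and hence $|\widehat U|\le\mu$. The factorization just proved gives the Löwenheim–Skolem property at $\mu$.

By (M4), every vee is isomorphic to a standard vee $U_0\subseteq U_1,U_2$ with $U_1\cap U_2=U_0$. Its standard amalgam $U_1\cup U_2$ is free, and is prime by (M3). In this amalgam,
$$\widehat U_1\cap\widehat U_2=\widehat U_0$$
by (M2) and Lemma 5.1(a). Since it embeds in every free amalgam, disjointness holds in all of them. Amalgamating over it shows that any two free amalgams are compatible. The remaining parts of (C) are immediate. We have also proved (D1).

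Every chain is isomorphic to a standard chain. Indeed, suppose the earlier terms have been made standard. By (M3), their maps into the next term extend to their union. By (M4) and renaming, that extension can be made standard. This works at both successor and limit stages.

The union of the labelled sets in a standard chain is prime over the chain, by (M3). This proves (Ch). Amalgamation over this prime model proves smoothness.

Any prime model over a vee or chain embeds into the standard prime model. The underlying map is onto, so (M1) makes it an isomorphism. The same argument proves minimality.

In particular, the labelled set of a prime model is the union of the labelled sets of its diagram. Axiom (D2) now says that $U_1\cap U_4=U_0$ and $U_0\subseteq U_2\subseteq U_4$ imply $(U_1\cup U_2)\cap U_4=U_2$. Axiom (L1) follows because intersection distributes over unions.

Finally, $|U|\le|\widehat U|$, and the isomorphism type of $\widehat U$ is determined by the cardinals $|\ell^{-1}(t)|$, for $t\in T$. This gives the bound. ∎

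### 5.3. The diagram

Let $U$ be the set of successor nodes of $T$, each labelled by itself. Put $U_t=U\cap[0,t]$. Then
$$\tau U_t=t,\qquad U_s\cap U_t=U_{s\wedge t},\qquad F(U_t)=F(U)=F_\varnothing.$$
Let $\mathcal D$ be the diagram $(\widehat U_t)_{t\in T}$ with standard inclusions. It is continuous: at a limit node, $U_t$ is the union of its predecessors, so $\widehat U_t$ is prime over them.

The standard embedding of $\mathcal D$ into $\widehat U$ is locally free. Indeed, enumerate a finite meet-closed set as $x_0,\dots,x_n$, extending the tree order. For $i>0$,
$$U_{x_i}\cap\bigcup_{k<i}U_{x_k}=U_{x_i^-}.$$
The successive unions therefore witness freeness.

Put $S=\bigcup_t[U_t]$. An embedding of $\mathcal D$ into $\widehat V$ is exactly a label-preserving injection $j:U\to V$ together with a cocycle $g$ on $S$ with values in $F(V)$.

**All embeddings of $\mathcal D$ are compatible.** Given $(j,g)$, enlarge $V$ by an element labelled $0$, obtaining $V'$. By Lemma 5.1(b), the cocycle $(g_{U_s,U_t})_{s\le t}$ on $T$ has a solution $(x_t)$ in $F(V')$.

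Every $A\in S$ is contained in $U_{\tau A}$. Put $h_A=x_{\tau A}+g_{A,U_{\tau A}}$. For $A\subseteq B$ in $S$, writing $s=\tau A$ and $t=\tau B$, we have
$$h_A+p_sh_B=g_{A,U_s}+g_{U_s,U_t}+p_sg_{B,U_t}=g_{A,U_t}+p_sg_{B,U_t}=g_{AB}.$$
Thus $g$ is solvable in $F(V')$ and extends to $[U]$. The resulting morphism $U\to V'$ shows that $(j,g)$ is compatible with the standard embedding. Transitivity of compatibility proves the assertion.

**There is no compatibility prime model.** Define a cocycle on $S$ by
$$g^*_{AB}=c^*_{\tau A,\tau B}.$$
The embedding $(\mathrm{id},g^*)$ of $\mathcal D$ into $\widehat U$ acts as an automorphism on each $\widehat U_t$. It has the same image diagram as the standard embedding, so it is also locally free.

A compatibility prime model $P$ would have embeddings $h_0,h_1:P\to\widehat U$ inducing, respectively, the standard embedding and $(\mathrm{id},g^*)$. The underlying map of $h_0$ is onto $U$, so $h_0$ is invertible.

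The cocycle of $h_1h_0^{-1}$ then extends $g^*$ to $[U]$, with values in $F_\varnothing$. By Lemma 5.2, it is solvable there. Restricting a solution to the sets $U_t$ solves $c^*$, contrary to Lemma 5.1(c).

This proves (3)⇒(1) and the additional assertions of Theorem A. ∎

## 6. Smoothness cannot be omitted

We prove Theorem C. Consider directed multigraphs $(V,E)$, possibly empty, without loops and with at least one edge for every ordered pair of distinct vertices.

Call an ultrafilter on $E$ *balanced* if it contains a countable set and its images under the source and target maps are equal. A *model* is such a graph together with a colouring of its balanced ultrafilters by $0$ and $1$. Embeddings are injective on vertices and edges, and preserve sources, targets and colours.

These objects can be represented by ordinary structures. Use sorts $V$, $E$ and $E^\omega$, the source, target and coordinate maps, and an extra constant to avoid empty structures. For each ultrafilter $D$ on $\omega$, add a predicate that holds of $\bar e\in E^\omega$ when $\bar e_*D$ is balanced and has colour $1$. Substructure embeddings are exactly the embeddings just described. Axiom (A) holds with $\mu=2^{\aleph_0}$.

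Define NF by disjointness over the base, on both vertices and edges. This also gives disjointness on the sequence sort.

**Vees.** Given a vee, take the disjoint amalgam of its graphs. Add one edge in each direction between every vertex of $V_1\setminus V_0$ and every vertex of $V_2\setminus V_0$.

No balanced ultrafilter contains the set of added edges. Such an ultrafilter would concentrate on one direction, so its source and target images would contain disjoint sets. Every balanced ultrafilter therefore contains $E_1$ or $E_2$. If it contains both, it contains $E_0$. The given colourings consequently determine a unique colouring of the amalgam.

This model embeds into every free amalgam, by choosing images for the added edges. Hence (D1) and (C) hold; compatibility of free amalgams follows by amalgamating over this model.

Any prime model over the vee embeds onto this one. Thus each of its added edges has an endpoint in $V_1\setminus V_0$ and an endpoint in $V_2\setminus V_0$. It follows that the prime model meets any extension of the second side that is free from the first side exactly in the second side. This is (D2).

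**Chains.** Given a $K$-continuous chain, take the union of its graphs. Keep the existing colours, and assign colour $0$ to every balanced ultrafilter containing none of the earlier edge sets. Declare this model, and its copies over the chain, canonically prime.

Any bound of the chain contains the union graph, with some colouring, as a submodel. If that bound is compatible with the canonical model, the two colourings agree. Thus the canonical model is compatibility prime, and (Ch) holds. Disjointness of graphs passes to unions, giving (L1). The class is adequate.

**The diagram.** Put the empty graph at the root and the one-vertex graph $\{n\}$ at leaf $n$, for $n<\omega$.

In any locally free embedding, these vertices have distinct images. Any two locally free embeddings are compatible. To amalgamate them, identify the corresponding distinguished vertices, keep the edge sets disjoint, add missing edges, and extend the colourings arbitrarily.

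For $i=0,1$, let $N^i$ have vertex set $\omega$, exactly one edge for each ordered pair of distinct vertices, and constant colouring $i$. The diagram is locally free in both models, as their finite induced subgraphs show.

Balanced ultrafilters exist on this graph. If $D$ is nonprincipal on $\omega$, then $D\otimes D$ concentrates off the diagonal and has both projections equal to $D$. Hence $N^0\not\cong N^1$.

A compatibility prime model over the diagram would embed over it into both $N^0$ and $N^1$. Both embeddings would be onto, since their images contain all vertices and an edge for each ordered pair. This would give $N^0\cong N^1$, a contradiction. ∎
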